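\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dLP}{d_{LP}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A direct proof of the invariance principle]{A direct proof of the invariance principle\\ for gradient flows of probability measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
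Carrillo, Gvalani and Wu proved that, under compactness and lower semicontinuity assumptions, a curve of maximal slope in a Wasserstein space approaches the set of stationary states. We obtain their three main theorems, in full generality, from one estimate: the distance from the curve to a neighbourhood of the stationary states is controlled by the energy that remains to be dissipated. The estimate follows from Young's inequality, applied up to a first entrance time. No time shifts, limit curves or subsequences are needed.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the LaSalle invariance principle of Carrillo, Gvalani and Wu \cite[Theorems 2.12--2.14]{CGW}. The whole argument can be seen in finite dimensions. Let $E\in C^1(\R^n)$ and let $x:[0,\infty)\to\R^n$ be a bounded solution of
\[
\dot x(t)=-\nabla E(x(t)).
\]
Write $K$ for the closure of the trajectory, $Z$ for the set of critical points in $K$, and $E_\infty$ for the limit of $E(x(t))$. Fix $\delta>0$. By compactness, $|\nabla E|\ge\eps>0$ on the part of $K$ outside the $\delta$-neighbourhood of $Z$. While the solution is there, it loses energy at a rate of at least $\eps^2$ per unit time, and at least $\eps$ per unit length. The first rate forces it to enter the neighbourhood, and the second limits how far it travels before doing so. Hence
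\begin{equation}\label{eq:ode}
\operatorname{dist}(x(t),Z)\le\delta+\frac{E(x(t))-E_\infty}{\eps}.
\end{equation}
Letting $t\to\infty$ and then $\delta\to0$ shows that $x(t)$ approaches $Z$.

The principle in \cite{CGW} concerns gradient flows for the Wasserstein distance $W_p$. A model case, with $p=2$, is
\[
\partial_t\rho=\Delta\rho+\nabla\cdot\big(\rho\,\nabla(V+W*\rho)\big).
\]
In that theory $|\nabla E|$ is replaced by a weak upper gradient $G$. Both $E$ and $G$ are merely lower semicontinuous, solutions need not be unique, and compactness is available only in the narrow topology. Our observation is that none of this affects \eqref{eq:ode}. A positive lower semicontinuous function on a compact set is still bounded away from zero, and a bound on $W_p$-length still controls narrow displacement.

The closest earlier results are the following.
\begin{enumerate}
\item The proof in \cite{CGW} has two stages. In the first, one fixes a limit point $\lim_n\rho(t_n)$, proves a uniform H\"older bound for the shifted curves $\rho(t_n+\cdot)$, and extracts a limit curve with the refined Arzel\`a--Ascoli theorem \cite[Proposition 3.3.1]{AGS}. Fatou's lemma shows that $G$ vanishes almost everywhere along this curve, and a further limit shows that it vanishes at the initial point. In the second stage, convergence to the stationary states is deduced by contradiction, with another extraction.
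\item Hauer and Maz\'on \cite[Section 2]{HM} show that limit points are equilibria for strong upper gradients, with limits taken in the metric that defines the flow. They also use time shifts and Fatou's lemma. Rossi, Segatti and Stefanelli \cite{RSS} treat the long-time behaviour through generalised semiflows.
\item Chizat, Colombo, Colombo and Fern\'andez-Real \cite[Proposition B.1]{CCCF} prove an abstract LaSalle principle, inspired by \cite{CGW}, for probability measures on a compact metric space.
\end{enumerate}
The first stage of \cite{CGW} can be shortened in the spirit of Barb\u{a}lat's lemma (see \cite{FW}), by choosing in each interval $[t_n,t_n+1]$ a time at which $G$ is small. This removes the limit curve, but it retains both stages and the need to control the speed on every such interval. The proof below has a single stage. It estimates the distance to the stationary states at each time, and their existence and the statement about limit points are read off from that estimate. It does not use uniform continuity in time at all (Remark~\ref{rem:used}).

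The ingredients of \eqref{eq:ode} are classical. Bounding the dissipation from below on a compact set away from equilibrium goes back to Lyapunov's direct method. Bounding distance by energy loss while the gradient stays large underlies the quantitative deformation lemma \cite[Chapter 2]{Wil} and the length estimates of \L{}ojasiewicz type in \cite{HM,DMP}. It is also closely related to Ekeland's principle \cite{Eke}; see \cite{DC} for links between metric gradient flows, variational principles and error bounds. Combining it with a first entrance time is a standard device in the convergence theory of trust-region methods \cite[Section 6.4]{CGT}. What this note contributes is that these ideas alone give the theorems of \cite{CGW}.

Section~\ref{sec:prelim} fixes the setting and states the result, and Section~\ref{sec:proof} proves it. Section~\ref{sec:appl} records two by-products, which the proof does not need. Appendix~\ref{sec:LP} verifies a standard inequality between distances.

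\section{Preliminaries and the main result}\label{sec:prelim}

Let $(X,d)$ be a Polish metric space, let $1<p<\infty$, and put $q=p/(p-1)$. We write $\cP(X)$ for the Borel probability measures on $X$ and $\cP_p(X)$ for those with finite $p$-th moment. The L\'evy--Prokhorov distance $\dLP$ metrises the narrow topology of $\cP(X)$ \cite[Theorem 6.8]{Bil}. Markov's inequality gives
\begin{equation}\label{eq:LP}
\dLP(\mu,\nu)^2\le W_p(\mu,\nu),\qquad \mu,\nu\in\cP_p(X);
\end{equation}
see Appendix~\ref{sec:LP}. We use the convention $\inf\emptyset=+\infty$, also for distances to sets.

To treat both settings of \cite{CGW} at once, let
\[
M=\cP_p(X)\qquad\text{or}\qquad M=\cP(X),
\]
in either case with the \emph{narrow} topology. We are given functions $E:M\to(-\infty,+\infty]$ and $G:M\to[0,+\infty]$. In applications $G$ is a weak upper gradient of $E$ on $\cP_p(X)$, but we shall not need this.

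A curve $\rho:[0,\infty)\to\cP_p(X)$ that is locally absolutely continuous for $W_p$ has a metric derivative $|\rho'|(t)=\lim_{s\to t}W_p(\rho(s),\rho(t))/|s-t|$ for a.e.\ $t$. This function is locally integrable, and
\begin{equation}\label{eq:length}
W_p(\rho(t),\rho(\tau))\le\int_t^\tau|\rho'|(s)\dd s,\qquad 0\le t\le\tau<\infty
\end{equation}
\cite[Theorem 1.1.2]{AGS}. By \eqref{eq:LP}, such a curve is continuous in $M$.

\begin{defn}[{cf.\ \cite[Definition 1.3.2]{AGS}, \cite[Definition 2.4]{CGW}}]
A locally absolutely continuous curve $\rho:[0,\infty)\to(\cP_p(X),W_p)$ is a \emph{$p$-curve of maximal slope} if $E\circ\rho$ agrees a.e.\ with a non-increasing function $\varphi:(0,\infty)\to\R$ satisfying
\begin{equation}\label{eq:MS}
-\varphi'(t)=\frac1p|\rho'|^p(t)+\frac1qG^q(\rho(t))\qquad\text{for a.e. }t>0.\tag{MS}
\end{equation}
\end{defn}

\begin{defn}
The set of \emph{stationary states} and the \emph{$\omega$-limit set} of $\rho$ are
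\begin{align*}
\cS&:=\{\mu\in M: E(\mu)<\infty,\ G(\mu)=0\},\\
\omega(\rho)&:=\{\mu\in M:\rho(t_n)\to\mu\text{ narrowly for some }t_n\to\infty\}.
\end{align*}
\end{defn}

For a constant curve of finite energy, \eqref{eq:MS} says exactly that $G$ vanishes at its value. So for $M=\cP_p(X)$, the elements of $\cS$ are the constant curves of maximal slope.

\begin{assumption}
For the curve $\rho$ under consideration, we use the following hypotheses.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $E$ is bounded below and lower semicontinuous on $M$.
\item\label{H2} There is a set $\cY\subseteq M$ containing the trajectory of $\rho$ such that, for every $C\in\R$, the set $\{\nu\in\cP_p(X)\cap\cY:E(\nu)\le C\}$ is relatively compact in $M$.
\item\label{H3} $G$ is lower semicontinuous on $M$.
\end{enumerate}
\end{assumption}

\begin{theorem}[Carrillo--Gvalani--Wu]\label{thm:main}
Let $\rho$ be a $p$-curve of maximal slope and assume \ref{H1}--\ref{H3}. Let $D$ be any metric inducing the narrow topology of $M$. Then:
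\begin{enumerate}[label=\textup{(\alph*)}]
\item $\omega(\rho)\subseteq\cS$;
\item $D(\rho(t),\cS)\to0$ as $t\to\infty$;
\item if $\cY$ is closed in $M$, then $D(\rho(t),\cS\cap\cY)\to0$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains all of Theorems 2.12, 2.13 and 2.14 of \cite{CGW}, in the numbering of the arXiv version.

For $M=\cP_p(X)$, hypotheses \ref{H1}--\ref{H3} are (A1), (A2$'$), (A3) there, and $\cS$ and $\omega(\rho)$ are the sets called $\mathcal E$ and $\omega^\rho(\rho_0)$. For $M=\cP(X)$, our $E$ and $G$ are the extensions $\tilde E$ and $\tilde G$, the hypotheses are (B1), (B2$'$), (B3), and the two sets are $\mathcal E_w$ and $\omega'^{\rho}(\rho_0)$. The alternative assumptions (A2) and (B2) imply \ref{H2} with $\cY=M$.

Definition 2.10 of \cite{CGW} is printed with $\cP(X)$ and $\cP_p(X)$ interchanged. As the paragraph following it explains, elements of $\mathcal E_w$ may lie outside $\cP_p(X)$, and we read it that way.
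\end{remark}

\section{Proof of the main result}\label{sec:proof}

Fix a $p$-curve of maximal slope $\rho$ and assume \ref{H1}. Since $\varphi$ is non-increasing and bounded below, the remaining energy
\[
e(t):=\varphi(t)-\lim_{s\to\infty}\varphi(s)
\]
is finite and tends to $0$ as $t\to\infty$. We work with $t\ge1$, so that the behaviour of $\varphi$ at $0$ plays no role.

\begin{lemma}\label{lem:entrance}
Let $F\subseteq M$ be closed and let $\eps\in(0,\infty)$. Suppose that $G(\rho(s))\ge\eps$ whenever $s\ge1$ and $\rho(s)\notin F$. Then $F\neq\emptyset$ and
\[
\dLP(\rho(t),F)\le\sqrt{e(t)/\eps}\qquad\text{for all }t\ge1.
\]
\end{lemma}

\begin{proof}
Let $\tau:=\inf\{s\ge t:\rho(s)\in F\}\in[t,\infty]$. Like every non-increasing function, $\varphi$ satisfies $\int_a^b(-\varphi')\le\varphi(a)-\varphi(b)$ for $0<a\le b<\infty$. Since $G(\rho(s))\ge\eps$ on $[t,\tau)$, equation \eqref{eq:MS} gives
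\[
e(t)\ge\int_t^\tau\Big(\frac1p|\rho'|^p(s)+\frac{\eps^q}{q}\Big)\dd s.
\]
The constant term forces $\tau<\infty$. Then $\rho(\tau)\in F$, because $\rho$ is continuous and $F$ is closed. By Young's inequality the integrand is at least $\eps|\rho'|(s)$, so \eqref{eq:length} and \eqref{eq:LP} yield
\[
e(t)\ge\eps\,W_p(\rho(t),\rho(\tau))\ge\eps\,\dLP(\rho(t),F)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K$ be the closure of $\rho([1,\infty))$ in $M$. The closed set $\{E\le\varphi(1)\}$ contains $\rho(t)$ for a.e.\ $t\ge1$, so by continuity of $\rho$,
\begin{equation}\label{eq:K}
K\subseteq\{E\le\varphi(1)\}.
\end{equation}
Thus $K$ is compact by \ref{H2}, and $Z:=K\cap\{G=0\}$ is a closed subset of $M$ by \ref{H3}, with $Z\subseteq\cS$.

Fix $\delta>0$. On the compact set $\{\nu\in K:\dLP(\nu,Z)\ge\delta\}$ the function $G$ is positive and lower semicontinuous, so it has a lower bound $\eps\in(0,\infty)$ there. Lemma~\ref{lem:entrance} therefore applies to $F=\{\nu\in M:\dLP(\nu,Z)\le\delta\}$. It shows that $Z\ne\emptyset$ and that
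\begin{equation}\label{eq:main}
\dLP(\rho(t),Z)\le\delta+\sqrt{e(t)/\eps}\qquad\text{for all }t\ge1.
\end{equation}
Letting $t\to\infty$ and then $\delta\to0$, we obtain $\dLP(\rho(t),Z)\to0$.

Since $Z$ is closed, it follows that $\omega(\rho)\subseteq Z\subseteq\cS$, which is (a). The metrics $D$ and $\dLP$ are uniformly equivalent on the compact set $K$, so $D(\rho(t),Z)\to0$, which gives (b). If $\cY$ is closed, then $Z\subseteq K\subseteq\cY$, which gives (c).
\end{proof}

\begin{remark}\label{rem:used}
Equation \eqref{eq:MS} entered only through two of its consequences,
\[
-\varphi'\ge\tfrac1q\,G^q(\rho)\qquad\text{and}\qquad-\varphi'\ge G(\rho)\,|\rho'|\qquad\text{a.e.}
\]
The first makes $\tau$ finite and the second bounds the distance travelled. The theorem therefore holds with these inequalities in place of \eqref{eq:MS}. They do not restrict the speed where $G=0$, so they do not imply the equicontinuity of time shifts on which the proof in \cite{CGW} rests.
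\end{remark}

\section{Applications of the estimate}\label{sec:appl}

\subsection{Limit points without compactness}
In \cite{CGW}, compactness is used to construct the limit curve. A different choice of $F$ in Lemma~\ref{lem:entrance} shows that part (a) holds without it.

\begin{proposition}
Under \ref{H1} and \ref{H3} alone, every $p$-curve of maximal slope satisfies $\omega(\rho)\subseteq\cS$.
\end{proposition}

\begin{proof}
Let $\mu\in\omega(\rho)$. The inclusion \eqref{eq:K} used only \ref{H1}, so $E(\mu)<\infty$. For each $\eps>0$, Lemma~\ref{lem:entrance} applies to the closed set $F=\{G\le\eps\}$ and gives $\dLP(\rho(t),F)\to0$. Hence $G(\mu)\le\eps$ for every $\eps>0$.
\end{proof}

\subsection{From decay of the energy to decay of the distance}
The only non-explicit quantity in \eqref{eq:main} is the lower bound for $G$. When one is known, any rate for the energy becomes a rate for the distance.

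\begin{proposition}
Assume \ref{H1}--\ref{H3}, and let $K$ and $Z$ be as in Section~\ref{sec:proof}. Suppose that $G(\nu)\ge c\,\dLP(\nu,Z)^\alpha$ for all $\nu\in K$, where $c,\alpha>0$. Then
\[
\dLP(\rho(t),\cS)\le2\big(e(t)/c\big)^{1/(\alpha+2)}\qquad\text{for all }t\ge1.
\]
\end{proposition}

\begin{proof}
Estimate \eqref{eq:main} holds for every $\delta>0$ with $\eps=c\delta^\alpha$. Take $\delta=(e(t)/c)^{1/(\alpha+2)}$ if $e(t)>0$, and let $\delta\to0$ otherwise.
\end{proof}

\appendix

\section{Comparison of the two distances}\label{sec:LP}

Inequality \eqref{eq:LP} is well known (cf.\ \cite{GS}); we include the usual proof. Write $A^r=\{x\in X:d(x,A)<r\}$. By definition, $\dLP(\mu,\nu)$ is the infimum of those $r>0$ for which $\mu(A)\le\nu(A^r)+r$ and $\nu(A)\le\mu(A^r)+r$ for all Borel sets $A$.

Suppose that $W_p(\mu,\nu)<r^2$. Then some coupling $\pi$ of $\mu$ and $\nu$ satisfies $\|d\|_{L^1(\pi)}\le\|d\|_{L^p(\pi)}<r^2$. By Markov's inequality,
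\[
\mu(A)\le\nu(A^r)+\pi\big(\{(x,y):d(x,y)\ge r\}\big)\le\nu(A^r)+r,
\]
and the same holds with $\mu$ and $\nu$ exchanged. Thus $\dLP(\mu,\nu)\le r$, which proves \eqref{eq:LP}.

\end{document}
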